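\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}
\newtheorem*{Notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\va}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Hg}{\mathcal{H}^{\gamma}}
\newcommand{\wL}{\widetilde{L}}

\begin{document}
\title[Closed orbits of H\"older cylindrical transformations]{The maximal
Hausdorff dimension of the set of closed orbits for a H\"older cylindrical
transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\al,\va)$ be the set of $x\in\T$ over which the orbits of
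$(x,t)\mapsto(x+\al,t+\va(x))$ are discrete. We determine how large this set
can be when $\va$ is $\ga$--H\"older with zero mean. For almost every $\al$
and every $0<\ga<1$ its maximal Hausdorff dimension is exactly $1-\ga$. For an
arbitrary irrational $\al$, a recursion along the continued fraction gives a
critical exponent $\ga_*(\al)$. The set is always empty if $\ga>\ga_*(\al)$,
and we compute its maximal dimension for every $\ga<\ga_*(\al)$. In
particular, H\"older examples with discrete orbits exist if and only if $\al$
is not a Liouville number. Over almost every rotation of $\T^d$ we also obtain,
for each $0<r<d$, examples of class $C^r$ with dimension at least $d-r$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a minimal rotation $Tx=x+\al$ of $\T^d=\R^d/\Z^d$ and a continuous
function $\va:\T^d\to\R$ with zero mean. The iterates of the cylindrical
transformation $T_\va(x,t)=(Tx,t+\va(x))$ have the form
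$T_\va^m(x,t)=(T^mx,t+\va^{(m)}(x))$, where
\[\va^{(m)}(x)=\sum_{l=0}^{m-1}\va(x+l\al),\qquad
\va^{(-m)}(x)=-\va^{(m)}(x-m\al)\qquad(m\geq0).\]
The closed discrete orbits are those which lie over
\[D(\al,\va)=\{x:|\va^{(m)}(x)|\to+\infty\text{ as }|m|\to+\infty\}.\]
This set splits into the four sets $D^{s_-s_+}(\al,\va)$, $s_\pm\in\{-,+\}$, on
which $\va^{(m)}\to s_\pm\infty$ as $m\to\pm\infty$. If it is nonempty, then
$T_\va$ has dense orbits as well (see \cite[Proposition~1]{FL}) and is called
Besicovitch, after \cite{Be}.

Let $d=1$. Fr\k{a}czek and Lema\'nczyk \cite{FL} proved that for almost every
$\al$ some continuous $\va$ makes all four sets of Hausdorff dimension at least
$1/2$. Dymek \cite{Dy} reached dimension $1$ for every irrational $\al$, again
with continuous $\va$; see also \cite{Ko3}. For $0<\ga<1$ denote by $\Hg$ the
space of $\ga$--H\"older functions on $\T$ with zero mean. Kochergin
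constructed, for each $\ga$, a rotation and a function $\va\in\Hg$ with
$\dim_HD(\al,\va)>1-\ga-\vep$ in \cite{Ko1}, and with
$\dim_HD(\al,\va)\geq1-\ga$ in \cite{Ko2}. All these results are lower bounds.
Problems~2 and~3 of \cite{FL} ask, among other things, whether H\"older examples
exist over very Liouville rotations, and whether the H\"older exponent or the
type of $\al$ bounds the dimension from above. To our knowledge these two
questions have remained open. We answer them by computing the maximum of
$\dim_HD(\al,\va)$ over $\Hg$.

Let $(q_n)_{n\geq0}$ be the denominators of $\al$ and let
$\tau=\tau(\al)=\limsup\log q_{n+1}/\log q_n$ be its type. Thus $\tau=1$ for
almost every $\al$, and $\tau=\infty$ exactly for Liouville numbers. The answer
is governed by the recursion
\begin{equation}\label{rec}
G_{n+1}=G_n\max\bigl\{1,\;q_{n+1}(G_n/q_n)^{1/\ga}\bigr\},\qquad G_0>0.
\end{equation}
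Call $\ga\in(0,1)$ \emph{admissible} if some solution satisfies
$G_n\leq q_n^{1-\ga}$ for all $n$. Let $\ga_*=\ga_*(\al)$ be the supremum of the
admissible exponents, with $\ga_*=0$ if there are none. In
Section~\ref{secrec} we show that $1/\tau\leq\ga_*\leq1/\sqrt\tau$, and that for
$\ga<\ga_*$ the number
\begin{equation}\label{formula}
\Delta(\al,\ga)=\liminf_{n\to\infty}\;\inf_{j>n}\;
\frac{\log(q_j^{1-\ga}G_n/G_j)}{\log(q_{n+1}G_n/G_{n+1})}
\end{equation}
is positive and is the same for all sufficiently small $G_0$. Our main result,
Theorem~\ref{main}, says that for every irrational $\al$:
\begin{itemize}
\item if $\ga>\ga_*(\al)$, then $D(\al,\va)=\emptyset$ for all $\va\in\Hg$;
\item if $\ga<\ga_*(\al)$, then
$\max_{\va\in\Hg}\dim_HD(\al,\va)=\Delta(\al,\ga)$;
\item if $\ga<1/\tau(\al)$, then this maximum equals $1-\ga$, and one function
attains it on all four sets $D^{s_-s_+}(\al,\va)$.
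\end{itemize}
So the value $1-\ga$ of \cite{Ko2} is optimal, and it is reached for all $\ga$
over every rotation of type $1$. Over a Liouville rotation no H\"older function
gives a Besicovitch transformation. Over rotations of a given type
$\tau<1/\ga^2$ the largest possible dimension is $\min\{1-\ga,1-\ga^2\tau\}$,
although the type alone does not decide whether examples exist
(Theorem~\ref{type}). For each $\al$ at most one exponent, $\ga=\ga_*(\al)$, is
not covered. There we have only partial results; see Remark~\ref{critical}.

The upper bounds are proved in Sections~\ref{secgen} and~\ref{secupper}, and the
matching examples are built in Sections~\ref{seccon} and~\ref{secdim}. As in
\cite{FL}, our functions are series of coboundaries whose sums diverge on
Cantor sets. The use of multiples of the denominators as frequencies comes from
\cite{Dy}. The starting point of the upper bounds is a quantitative form of the
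classical argument for recurrence of cocycles with zero mean (cf.\ \cite{At}).

Section~\ref{sectori} concerns tori. Smooth examples of positive dimension were
given in \cite{FL} for special vectors in $\T^d$, $d\geq3$. Moshchevitin
\cite{Mo} constructed smooth functions whose sums diverge at a given point,
under conditions on the Diophantine exponents of $\al$. We obtain dimension at
least $d-r$ in the class $C^r$ for almost every $\al\in\T^d$ and all $0<r<d$,
which is optimal for $r\leq1$. The same construction settles the problem for
$D^{++}$ and $D^{--}$ on the circle, with no exceptional exponent.

\section{H\"older continuity and a general upper bound}\label{secgen}
We write $\|x\|$ for the distance from $x$ to $\Z^d$ in the maximum norm, and
$B(x,\de)$ for the closed ball. Put $A_\de=\bigcup_{x\in A}B(x,\de)$ and
\[D^+(\al,\va)=\{x:\va^{(m)}(x)\to+\infty\text{ as }m\to+\infty\}.\]
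Since $\va$ is bounded, $D(\al,\va)\subset D^+(\al,\va)\cup D^+(\al,-\va)$. Hence
it is enough to prove upper bounds for $D^+(\al,\va)$. In doing so we always
normalize $\va$ so that $|\va(x)-\va(y)|\leq\|x-y\|^\ga$.

\begin{Lemma}\label{visits}
Let $0<\ga\leq1$. Suppose that $A\subset\T^d$, an integer $N\geq1$ and $K>0$
satisfy
\begin{equation}\label{NK}
\va^{(m)}\geq1\text{ on }A\text{ for }m\geq N,\qquad
\va^{(m)}\geq-K\text{ on }A\text{ for }m\geq0.
\end{equation}
If $z\in A_\de$, $m\geq0$, and $z+l\al\in A_\de$ for at least $v\geq 0$ integers
$l\in[N,m]$, then
\[\va^{(m)}(z)\geq v/N-K-m\de^\ga.\]
\end{Lemma}
\begin{proof}
At least $v/N$ of these integers are congruent modulo $N$. Cut $[0,m)$ at them.
Every piece of the orbit starts in $A_\de$, and all pieces but the last have
length at least $N$. Moving the starting point of a piece of length $p$ to $A$
changes its sum by at most $p\de^\ga$. Now apply (\ref{NK}) and add up.
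\end{proof}

\begin{Th}\label{general}
Let $T$ be a minimal rotation of $\T^d$ and let $\va$ be $\ga$--H\"older,
$0<\ga\leq1$, with zero mean. Then the Hausdorff and packing dimensions of
$D(\al,\va)$ are at most $d-\ga$. If $D^{++}(\al,\va)$ or $D^{--}(\al,\va)$ is
nonempty, then $m\|m\al\|^\ga\to+\infty$ as $m\to+\infty$.
\end{Th}
\begin{proof}
The set $D^+(\al,\va)$ is covered by the countably many compact sets
$A=\{x:\va^{(m)}(x)\geq1\text{ for all }m\geq N\}$, each of which satisfies
(\ref{NK}) for some $K$. Divide the inequality of Lemma~\ref{visits} by $m$ and
apply the ergodic theorem at a typical $z\in A_\de$. This gives
$\operatorname{Leb}(A_\de)\leq N\de^\ga$, so the upper box dimension of $A$ is
at most $d-\ga$. The last assertion follows from
\[|\va^{(m)}(x)+\va^{(-m)}(x)|=|\va^{(m)}(x)-\va^{(m)}(x-m\al)|\leq
m\|m\al\|^\ga.\qedhere\]
\end{proof}

Until Section~\ref{sectori} we take $d=1$ and $0<\ga<1$. We will use the
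standard inequalities
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<\|q_n\al\|<\frac1{q_{n+1}}\qquad(n\geq1).
\end{equation}
They show that any $q_n$ consecutive points of an orbit can be moved, each by at
most $1/(2q_n)$, onto the midpoints of a partition of $\T$ into $q_n$ equal
arcs. Consequently
\begin{equation}\label{dense}
\text{any $q_n$ consecutive points of an orbit are $1/q_n$--dense in $\T$.}
\end{equation}
Comparing the value of a normalized $\va\in\Hg$ at each point with its mean over
the corresponding arc, we also get
\begin{equation}\label{DK}
|\va^{(q_n)}(x)|\leq q_n^{1-\ga}\quad\text{for all }x\in\T.
\end{equation}

\section{The critical exponent}\label{secrec}
\begin{Notation}
Put $\beta=1/\ga$, $\ell_n=\log q_n$ and
\[\Psi_n(y,e)=y+\max\{0,\;\ell_{n+1}-\beta(\ell_n-y)+e\}.\]
This function is convex in $(y,e)$, strictly increasing in $y$ and nondecreasing
in $e$. For $L_n=\log G_n$ the recursion (\ref{rec}) reads
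$L_{n+1}=\Psi_n(L_n,0)$. For a sequence $L=(L_n)$ we set
\[r_n=\ell_{n+1}-L_{n+1}+L_n,\qquad
\Delta_n(L)=\inf_{j>n}\frac{(1-\ga)\ell_j-L_j+L_n}{r_n},\]
and $\Delta(L)=\liminf\Delta_n(L)$. In all our uses $r_n>0$ for large $n$.
\end{Notation}

\begin{Lemma}\label{simple}
We have $1/\tau\leq\ga_*\leq1/\sqrt\tau$. If a solution of (\ref{rec}) satisfies
$G_n\leq q_n^{1-\ga}$ for all $n$, then
$\Delta(L)\leq\min\{1-\ga,1-\ga^2\tau\}$.
\end{Lemma}
\begin{proof}
If $\ga\tau<1$, then solutions with small $G_0$ are constant, so $\ga$ is
admissible. For a solution as in the statement,
\[\ell_n\leq r_n=\min\{\ell_{n+1},\beta(\ell_n-L_n)\}\leq
\min\{\ell_{n+1},\beta\ell_n-\beta L_0\}.\]
The numerator with $j=n+1$ in $\Delta_n(L)$ equals $r_n-\ga\ell_{n+1}$. This
gives the bound on $\Delta(L)$. The same numerator is at least $L_0$, whence
$\ga\ell_{n+1}\leq\beta\ell_n+O(1)$ and $\ga^2\tau\leq1$.
\end{proof}

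The recursion amplifies errors at every step at which $G_n$ grows. Below the
critical exponent it is nevertheless stable in the following sense.

\begin{Lemma}\label{stable}
Let $\ga<\ga_*$ and $0\leq h_n=o(\ell_n)$. There are $c>0$ and $a\in\R$ with the
following property. If $L_0,\wL_0\leq a$, $L_{n+1}=\Psi_n(L_n,0)$ and
$\wL_{n+1}=\Psi_n(\wL_n,h_n)$, then
\begin{equation}\label{room}
L_n,\;\wL_n\leq(1-\ga-c)\ell_n\quad\text{for all }n,
\end{equation}
and $\Delta(L)=\Delta(\wL)\geq c$.
\end{Lemma}
\begin{proof}
Take an admissible $\ga'=\ga+c>\ga$, and let $L'_n\leq(1-\ga')\ell_n$ solve the
recursion with exponent $\ga'$. With $\kappa=\ga'/\ga-1>0$ we have
\[L'_{n+1}=\Psi_n\bigl(L'_n,(\beta-1/\ga')(\ell_n-L'_n)\bigr)\geq
\Psi_n(L'_n,\kappa\ell_n).\]
Choose $n_0\geq2$ so that $h_n\leq\kappa\ell_n$ for $n\geq n_0$. Then choose
$a<L'_0$ so that $\Psi_n(y,h_n)=y$ for $y\leq a$ and $n<n_0$. By monotonicity
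$L_n,\wL_n<L'_n$ for all $n$, which gives (\ref{room}).

We claim that $\wL_n-L_n=o(\ell_n)$. Both sequences may be compared with the
unperturbed solution starting at $\min\{L_0,\wL_0\}$, so we can assume that
$L_0\leq\wL_0$. Then $\wL_n=(1-\vep_n)L_n+\vep_nL'_n$ with $0\leq\vep_n\leq1$. By
convexity,
\begin{equation}\label{convex}
\Psi_n(\wL_n,\vep\kappa\ell_n)\leq(1-\vep)L_{n+1}+\vep L'_{n+1}
\quad\text{for }\vep_n\leq\vep\leq1.
\end{equation}
Hence $\vep_{n+1}\leq\max\{\vep_n,h_n/(\kappa\ell_n)\}$ for $n\geq n_0$. If
$\liminf\vep_n=0$, it follows that $\vep_n\to0$, and the claim holds because
$L'_n-L_n=O(\ell_n)$.

Otherwise $(\vep_n)$ eventually decreases to a limit $\vep_\infty>0$. If $n$ is
large and $\wL_{n+1}>\wL_n$, then the left side of (\ref{convex}) with
$\vep=\vep_n$ equals $\wL_{n+1}+\vep_n\kappa\ell_n-h_n$. Therefore
\[(\vep_n-\vep_{n+1})(L'_{n+1}-L_{n+1})\geq\vep_\infty\kappa\ell_n/2.\]
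By Lemma~\ref{simple} we have $\tau<\infty$, so $L'_{n+1}-L_{n+1}=O(\ell_n)$.
Thus $\vep_n$ drops by a fixed amount at each such $n$, and there are only
finitely many of them. Both $\wL$ and $L$ are then bounded, and the claim holds
again.

By (\ref{room}), for either sequence the numerators in $\Delta_n$ are at least
$c\ell_j-O(1)$, and $\ga\ell_{n+1}-O(1)\leq r_n\leq\ell_{n+1}$. So
$\Delta(L)\geq c$. By the claim, passing from $L$ to $\wL$ multiplies each
quotient by $1+o(1)$, uniformly in $j>n$.
\end{proof}

The case $h_n=0$ shows that (\ref{formula}) is well defined and positive for
$\ga<\ga_*$.

\section{An arithmetic upper bound}\label{secupper}
The reason for (\ref{rec}) is the following. If $\va^{(q_n)}(x)\geq G$, then
$\va^{(q_n)}$ stays of that size within distance about $(G/q_n)^{1/\ga}$ of $x$.
The map $T^{q_n}$ moves points by about $1/q_{n+1}$. An orbit which comes back
to $x$ must therefore collect this gain about $q_{n+1}(G/q_n)^{1/\ga}$ times.

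\begin{Prop}\label{upper}
Let $\va\in\Hg$, and suppose that $\va^{(m)}\to+\infty$ as $m\to+\infty$,
uniformly on a nonempty set $A\subset\T$. Then every solution of (\ref{rec})
with sufficiently small $G_0$ satisfies $G_n\leq q_n^{1-\ga}$ for all $n$, and
$\dim_HA\leq\Delta(L)$.
\end{Prop}
\begin{proof}
Choose $N$ and $K$ as in (\ref{NK}), and put
\[\Gamma_n=\inf\{\va^{(q_j)}(x):x\in A,\ j\geq n\}.\]
This sequence is nondecreasing and tends to infinity, and
$\Gamma_n\leq q_n^{1-\ga}$ by (\ref{DK}). Fix $n_0$ with $q_{n_0}\geq2N$ and
$\Gamma_{n_0}\geq3K$.

{\em Step 1: the recursion.} We show that for $n\geq n_0$
\begin{equation}\label{super}
\Gamma_{n+1}\geq\Gamma_n\max\{1,tq_{n+1}\},\quad\text{where }
t=\Bigl(\frac{\Gamma_n}{100q_n}\Bigr)^{1/\ga}\leq\frac1{100q_n}.
\end{equation}
We may assume that $tq_{n+1}>1$. Put $k=\lceil2tq_{n+1}\rceil\leq3tq_{n+1}$, so
that $kq_n\leq q_{n+1}/2$. Let $x\in A$ and $j>n$. The points
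$x+(q_j-iq_n)\al$, $1\leq i\leq k$, lie within $(k+1)/q_{n+1}\leq4t$ of $x$. At
each of them $\va^{(q_n)}\geq\Gamma_n-q_n(4t)^\ga\geq\Gamma_n/2$. Since
$q_j-kq_n\geq N$, we get
\[\va^{(q_j)}(x)\geq\va^{(q_j-kq_n)}(x)+k\Gamma_n/2\geq tq_{n+1}\Gamma_n,\]
which proves (\ref{super}).

If $G_0$ is small, then $G_0=\ldots=G_{n_0}\leq\min\{1,\Gamma_{n_0}/100\}$. By
(\ref{super}) and induction,
\begin{equation}\label{below}
G_n\leq\Gamma_n/100\leq q_n^{1-\ga}/100\quad\text{for }n\geq n_0.
\end{equation}
This proves the first assertion.

{\em Step 2: adding the gains of different points.} Put
\[\rho_i=e^{-r_i}=\frac{G_{i+1}}{G_iq_{i+1}}
=\max\{1/q_{i+1},(G_i/q_i)^{1/\ga}\}.\]
Fix $n\geq n_0$ and a set $X\subset A$ whose points are at least $\rho_n$ apart.
Let $v(z,\de,I)$ be the number of $x\in X$ such that $\|z+l\al-x\|\leq\de$ for
some integer $l\in I$. Put $W_i=G_i/(27NG_n)$. We prove by induction on
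$i\geq n$ that
\begin{equation}\label{ind}
\va^{(m)}(z)\geq W_i\,v(z,\de,[q_i,m])-K-m\de^\ga
\end{equation}
whenever $0<\de\leq\min\{1/q_i,13\rho_n\}$, $z\in A_\de$ and $m\geq0$.

For $i=n$ this follows from Lemma~\ref{visits}, since a ball of radius
$13\rho_n$ contains at most $27$ points of $X$. Assume (\ref{ind}) for $i$. If
$G_{i+1}=G_i$, the statement for $i+1$ is weaker. So let $G_{i+1}>G_i$, that is,
$\rho_i=(G_i/q_i)^{1/\ga}>1/q_{i+1}$. Write
\[q=q_i,\qquad k=2\lceil2\rho_iq_{i+1}\rceil,\qquad\de'=13\rho_i.\]
By (\ref{below}) we have $\rho_i\leq1/(100q)$, and
\[4W_{i+1}/W_i\leq k\leq6\rho_iq_{i+1},\qquad kq\leq q_{i+1},\qquad
q(\de')^\ga\leq0.13\,\Gamma_i.\]
Also $\de'\leq\min\{1/q_i,13\rho_n\}$, because $1/q_i\leq\rho_n$ for $i>n$.

Take $\de\leq1/q_{i+1}$, $z\in A_\de$ and $m\geq0$. For each $x$ counted by
$v(z,\de,[q_{i+1},m])$ choose a corresponding time $l_x$. Let $m_1$ be the least
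of these times, and let $m_{s+1}$ be the least one which is at least $m_s+kq$,
as long as such times exist. Denote by $v_s$ the number of $x$ with
$m_s\leq l_x<m_s+kq$. Then $\sum_sv_s=v(z,\de,[q_{i+1},m])$, and the intervals
$[m_s-kq,m_s)$ are disjoint and contained in $[0,m)$.

Divide $[m_s-kq,m_s)$ into $k/2$ blocks of length $2q$. Let $[b,b+2q)$ be one of
them and let $z'=z+b\al$. Both $z'$ and $z'+q\al$ lie within $k/q_{i+1}$ of
$z+m_s\al\in A_\de$, hence in $A_{\de'}$. Therefore
\[\va^{(2q)}(z')\geq2\Gamma_i-2q(\de')^\ga.\]
If $x$ is counted by $v_s$, choose $l\in[q,2q)$ with $b+l\equiv l_x\pmod q$.
Then $|l_x-b-l|\leq2kq$, so $\|z'+l\al-x\|\leq\de+2k/q_{i+1}\leq\de'$. The
induction hypothesis now gives
\[\va^{(2q)}(z')\geq W_iv_s-K-2q(\de')^\ga.\]
Averaging the last two inequalities and using $\Gamma_i\geq3K$, we find that
\[\va^{(2q)}(z')\geq W_iv_s/2+0.74\,\Gamma_i-K/2\geq W_iv_s/2+K.\]
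Thus $[m_s-kq,m_s)$ contributes at least $W_{i+1}v_s+K$ to $\va^{(m)}(z)$. The
rest of $[0,m)$ consists of intervals, possibly empty, beginning at $0$ and at
the times $m_s$. At these times the orbit is in $A_\de$. By Lemma~\ref{visits},
such an interval of length $p$ contributes at least $-K-p\de^\ga$. Adding all
contributions yields (\ref{ind}) for $i+1$.

{\em Step 3: covering $A$.} Let $j>n$. Apply (\ref{ind}) with $i=j$,
$\de=1/q_j$, $z\in A$ and $m=2q_j$. By (\ref{dense}) every point of $X$ is
counted, so (\ref{DK}) gives $W_j\,\#X\leq4q_j^{1-\ga}+K$. Taking $X$ maximal,
we cover $A$ by at most
\[27N(K+4)\inf_{j>n}q_j^{1-\ga}G_n/G_j\]
balls of radius $\rho_n=e^{-r_n}\leq1/q_n$. Hence the lower box dimension of
$A$, and with it $\dim_HA$, is at most $\Delta(L)$.
\end{proof}

\section{Construction}\label{seccon}
We need two standard facts. The first is a H\"older criterion (cf.\
\cite[Section~3]{FL}). Suppose that $\de_{k+1}\leq\de_k/2$, that
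$|\va_k|\leq C\de_k^\ga$, and that $\va_k$ has Lipschitz constant at most
$C\de_k^{\ga-1}$. Then $\sum\va_k$ is $\ga$--H\"older, because
\begin{equation}\label{lac}
\sum_k\min\{2\de_k^\ga,\de_k^{\ga-1}\|x-y\|\}=O(\|x-y\|^\ga).
\end{equation}
The second is \cite[Example~4.6]{Fal}. Suppose that in the construction of a
Cantor set $E$ each interval of level $k-1$ contains at least $m_k\geq2$
intervals of level $k$, separated by gaps of length at least $\vep_k$, where
$\vep_k$ decreases. Then
\begin{equation}\label{falc}
\dim_HE\geq\liminf_{k\to\infty}
\frac{\log(m_1\cdots m_k)}{-\log(m_{k+1}\vep_{k+1})}.
\end{equation}

In the next proposition the $k$--th term of the series has frequency $N_k$ and
is responsible for times between $P_k/60$ and $P_{k+1}/60$.

\begin{Prop}\label{constr}
For $k\geq0$ let $N_k$ be positive integers and $P_k,b_k$ positive numbers with
$P_k\to\infty$ and $1\leq b_k\leq P_{k+1}/P_k$. Put
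\[w_k=\frac{b_kP_k}{400P_{k+1}},\qquad\de_k=\frac{w_k}{N_k},\qquad
M_k=10^kb_0\cdots b_{k-1},\]
and assume that
\begin{gather}
\frac1{2P_{k+1}}\leq\|N_k\al\|\leq\frac3{P_{k+1}},\label{c1}\\
N_{k+1}\de_k\geq2,\label{c2}\\
M_k/P_k=O(\de_k^\ga).\label{c3}
\end{gather}
Then there is $\va\in\Hg$ such that, for $\sigma=-+$ and $\sigma=+-$,
\begin{equation}\label{c4}
\dim_HD^\sigma(\al,\va)\geq\liminf_{k\to\infty}
\frac{\log(400^{-k}b_0\cdots b_{k-1}N_k/P_k)}{\log(1/\de_k)}.
\end{equation}
If all $b_k=1$, then (\ref{c4}) holds for $\sigma=++$ and $\sigma=--$ as well.
\end{Prop}
\begin{proof}
Fix a smooth nondecreasing $\psi_{-+}:\R\to[-3,3]$ with $\psi_{-+}(s)=s$ for
$|s|\leq2$ and $\psi'_{-+}(s)=0$ for $|s|\geq3$. Fix a smooth
$\psi_{++}:\R\to[0,1]$ equal to $0$ for $|s|\leq1$ and to $1$ for $|s|\geq2$. Put
$\psi_{+-}=-\psi_{-+}$ and $\psi_{--}=-\psi_{++}$. Let $\eta:\R\to[0,1]$ be
smooth, supported in $(-1/8,1/8)$ and equal to $1$ on $[-1/10,1/10]$. Label the
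points $0,1/4,1/2,3/4$ as $c_\sigma$ by the four types $\sigma$, and define a
smooth function $F_k$ on $\T$ by
\[F_k(c_\sigma+y)=\eta(y)\,\psi_\sigma(y/w_k)\quad\text{for }|y|\leq1/8.\]
Then $|F_k|\leq3$, $F_k'=O(1/w_k)$ and $F_k''=O(1/w_k^2)$.

Let $\omega_k=\|N_k\al\|$, and choose $N_k'=\pm N_k$ with
$N'_k\al\equiv\omega_k\pmod1$. Set
\[f_k(x)=M_{k+1}F_k(N'_kx),\qquad\va_k=f_k\circ T-f_k,\qquad
\va=\sum_{k\geq0}\va_k.\]
By (\ref{c1}) and (\ref{c3}), $M_{k+1}\omega_k/w_k=O(M_k/P_k)=O(\de_k^\ga)$.
Hence $\va_k=O(\de_k^\ga)$ and $\va_k'=O(\de_k^{\ga-1})$. Moreover
$\de_{k+1}\leq1/N_{k+1}\leq\de_k/2$. By (\ref{lac}), $\va\in\Hg$.

Let
\[E^\sigma=\{x\in\T:\|N'_kx-c_\sigma\|\leq w_k\text{ for all }k\}.\]
Take $x\in E^\sigma$ and $P_k/60<|m|\leq P_{k+1}/60$. We estimate the terms of
\[\va^{(m)}(x)=\sum_{l\geq0}\bigl(f_l(x+m\al)-f_l(x)\bigr).\]
Those with $l<k$ have total absolute value at most
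$6(M_1+\ldots+M_k)\leq7M_k$. For $l\geq k$ we have $|m|\omega_l\leq1/20$ and
$w_l\leq1/400$, so the $l$--th term equals
\[M_{l+1}\bigl(\psi_\sigma(s_l+m\omega_l/w_l)-\psi_\sigma(s_l)\bigr)
\quad\text{for some }|s_l|\leq1.\]
By (\ref{c1}) we also have $|m|\omega_k/w_k\geq3/b_k$.

{\em Case 1.} Let $\sigma=-+$. After multiplication by the sign of $m$, all terms
with $l\geq k$ are nonnegative, and the $k$--th is at least
$M_{k+1}/b_k=10M_k$. Hence $\operatorname{sgn}(m)\va^{(m)}(x)\geq3M_k$.

{\em Case 2.} Let $\sigma=++$ and $b_k=1$. All terms with $l\geq k$ are
nonnegative, and the $k$--th equals $M_{k+1}=10M_k$. Hence
$\va^{(m)}(x)\geq3M_k$.

The other two types differ only by a sign. Thus
$E^\sigma\subset D^\sigma(\al,\va)$ in all the cases of the statement.

The $k$--th condition in the definition of $E^\sigma$ describes $N_k$ equally
spaced arcs of length $2\de_k$, with gaps at least $\vep_k=1/(2N_k)$. By
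(\ref{c2}), an arc of level $k-1$ contains at least
$2N_k\de_{k-1}-2w_k-1\geq N_k\de_{k-1}$ arcs of level $k$. We may therefore take
$m_k=\lceil N_k\de_{k-1}\rceil$ in (\ref{falc}). Then
$m_{k+1}\vep_{k+1}\geq\de_k/2$ and
\[m_1\cdots m_k\geq\frac{N_k}{N_0}\,w_0\cdots w_{k-1}
=\frac{P_0}{N_0}\cdot\frac{b_0\cdots b_{k-1}N_k}{400^kP_k},\]
which gives (\ref{c4}).
\end{proof}

\section{The maximal Hausdorff dimension of $D(\al,\va)$}\label{secdim}
\begin{Th}\label{main}
Let $\al$ be irrational and $0<\ga<1$.
\begin{itemize}
\item[(i)] If $\ga>\ga_*(\al)$, then $D(\al,\va)=D^+(\al,\va)=\emptyset$ for
every $\va\in\Hg$.
\item[(ii)] If $\ga<\ga_*(\al)$, then $\dim_HD(\al,\va)\leq\Delta(\al,\ga)$ for
every $\va\in\Hg$, and there is $\va\in\Hg$ with
\[\dim_HD^{-+}(\al,\va)=\dim_HD^{+-}(\al,\va)=\Delta(\al,\ga)>0.\]
\item[(iii)] If $\ga<1/\tau(\al)$, then $\Delta(\al,\ga)=1-\ga$, and there is
$\va\in\Hg$ such that $\dim_HD^{s_-s_+}(\al,\va)=1-\ga$ for all four choices of
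signs.
\end{itemize}
\end{Th}
\begin{proof}
If $x\in D^+(\al,\va)$, then Proposition~\ref{upper} with $A=\{x\}$ shows that
$\ga$ is admissible. This proves (i).

Now let $\ga<\ga_*$ and write $\Delta=\Delta(\al,\ga)$. Suppose that
$0<s<\dim_HD^+(\al,\va)$. By Frostman's lemma \cite[Theorem~8.8]{Mat}, the Borel
set $D^+(\al,\va)$ carries a probability measure $\mu$ with
$\mu(B(x,\de))=O(\de^s)$ uniformly in $x$. By Egorov's theorem the sums diverge
uniformly on a set $A$ with $\mu(A)>0$. Proposition~\ref{upper} gives
$s\leq\dim_HA\leq\Delta$. This is the upper bound in (ii). It remains to choose
the parameters in Proposition~\ref{constr}.

{\em Step 1: auxiliary functions.} Put $h(t)=t^{2/3}$. From now on $L$ denotes a
solution of the perturbed recursion $L_{n+1}=\Psi_n(L_n,h(\ell_n))$, with $L_0$
so small that Lemma~\ref{stable} applies. Thus $L_n\leq(1-\ga-c)\ell_n$ and
$\Delta(L)=\Delta$. For large $t$ let $n(t)$ be the least $n$ with
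$\ell_n\geq t$, and put
\begin{gather*}
\ell(t)=\ell_{n(t)},\qquad L(t)=L_{n(t)},\qquad u(t)=\beta(t-L(t))-h(t),\\
V(t)=\max\{u(t),\ell(t)\}-t,\qquad J(t)=\inf_{s\geq t}\,(V(s)-h(s)).
\end{gather*}
Then $r_n=\min\{\ell_{n+1},u(\ell_n)\}$. A maximum is at least any weighted mean,
so
\begin{equation}\label{V}
V(t)+\ga h(t)\geq(1-\ga)\ell(t)-L(t)\geq ct.
\end{equation}
Hence $J$ is nondecreasing and $J(t)\geq ct/2$ for large $t$.

For large $t$ the function $u(t)-t$ increases on every interval on which $L(t)$
is constant. Consequently, if $i$ is the first index $\geq n(t)$ with
$L_{i+1}>L_i$, then
\begin{equation}\label{jump}
L_i=L(t)\quad\text{and}\quad\ell_{i+1}>r_i=u(\ell_i)\geq u(t).
\end{equation}

{\em Step 2: the times.} Let $t_0$ be a large term of $(\ell_n)$. We define
$t_0<t_1<\ldots$ so that, with $J_k=J(t_k)+10k$, the interval $[t_k,t_k+J_k]$
always contains a term of $(\ell_n)$. Given $t_k$, let $\ell_n$ be the largest
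such term, and put
\[t_{k+1}=\begin{cases}
\min\{t_k+\sqrt{t_k},\,\ell_n\}&\text{if }\ell_n>t_k\quad\text{(Case 1)},\\
\ell_{n+1}-J_k&\text{if }\ell_n=t_k\quad\text{(Case 2)}.
\end{cases}\]
Then $t_{k+1}>t_k$ and $J_{k+1}\geq J_k+10$. The next interval contains $\ell_n$
in Case~1 and $\ell_{n+1}$ in Case~2, so the process continues.

A step with $t_{k+1}=t_k+\sqrt{t_k}$ increases $\sqrt{t_k}$ by at least $1/3$.
Any other step begins or ends at the corresponding $\ell_n$, and
$\ell_n\leq t_k+\sqrt{t_k}$. As $\ell_{n+1}>t_k+J_k\geq(1+c/2)t_k$, this $n$
satisfies $\ell_{n+1}\geq(1+c/4)\ell_n$. So only $O(\log t)$ steps of the second
kind are completed by time $t$. If $t_0$ is large enough, it follows that
\begin{equation}\label{count}
k\leq4\sqrt{t_k}\quad\text{and}\quad10k<h(t_k)\quad\text{for all }k.
\end{equation}
In particular $t_k\to\infty$ and $J_k<V(t_k)$. Since $\ell(t_k)\leq t_k+J_k$, the
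definition of $V$ forces
\begin{equation}\label{budget}
t_k+J_k<u(t_k).
\end{equation}

{\em Step 3: the frequencies.} Put $P_k=e^{t_k}$ and
$b_k=e^{L(t_{k+1})-L(t_k)}\geq1$. We will check that $b_k\leq P_{k+1}/P_k$ and
\begin{equation}\label{scale}
t_{k+1}+J_k-\log b_k\leq u(t_k)+\sqrt{t_k},
\end{equation}
and we will find an integer $N_k\in[e^{t_k+J_k},2e^{t_k+J_k}]$ satisfying
(\ref{c1}).

{\em Case 1.} By (\ref{budget}) we have $\ell_n<u(t_k)$, so (\ref{jump}) shows
that $L_n=L(t_k)$. Thus $b_k=1$, and (\ref{scale}) follows from (\ref{budget}).
Since $q_n\leq e^{t_k+J_k}$, the required range contains $q_n$ consecutive
integers. By (\ref{dense}) one of them satisfies
$\|N_k\al-2/P_{k+1}\|\leq1/q_n\leq1/P_{k+1}$, which implies (\ref{c1}).

{\em Case 2.} Here $\ell_n<t_{k+1}<\ell_{n+1}$, so
$\log b_k=L_{n+1}-L_n=\ell_{n+1}-r_n$. The left side of (\ref{scale}) is thus
$r_n\leq u(t_k)$. By (\ref{budget}) and the choice of $n$ we have $r_n>t_k+J_k$,
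whence $\log b_k<t_{k+1}-t_k$. Take $N_k=\lceil e^{J_k}\rceil q_n$. As
$P_{k+1}=q_{n+1}e^{-J_k}$, condition (\ref{c1}) follows from (\ref{cf}).

In both cases $\de_k\geq b_ke^{-t_{k+1}-J_k}/800$. Hence
$N_{k+1}\de_k\geq e^{10}/800>2$, which is (\ref{c2}). By (\ref{scale}),
\begin{equation}\label{delta}
\log(1/\de_k)\leq u(t_k)+\sqrt{t_k}+O(1).
\end{equation}
Furthermore,
\begin{align*}
\log(M_k/P_k)&=k\log10+L(t_k)-t_k+O(1)\\
&=k\log10-\ga u(t_k)-\ga h(t_k)+O(1).
\end{align*}
Together with (\ref{count}) and (\ref{delta}) this gives (\ref{c3}).

{\em Step 4: the dimension.} Let $t=t_k$. By (\ref{budget}) and $L(t)\geq L_0$ we
have $t<u(t)=O(t)$ and $L(t)=O(t)$. Since $\log400<10$, the numerator in
(\ref{c4}) is at least $J(t)+L(t)-O(1)$. In view of (\ref{delta}), it suffices
to prove that $J(t)+L(t)\geq\Delta\, u(t)-o(t)$. By (\ref{V}),
$V(s)-h(s)=(1-o(1))(V(s)+\ga h(s))$. So we need only show that, uniformly in
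$s\geq t$,
\begin{equation}\label{goal}
V(s)+\ga h(s)+L(t)\geq(\Delta-o(1))\,u(t).
\end{equation}
If $L(s)=L(t)$, then $V(s)\geq u(s)-s\geq u(t)-t$. The left side of (\ref{goal})
is then at least $(1-\ga)u(t)$, and $\Delta\leq1-\ga$ by Lemma~\ref{simple}. If
$L(s)>L(t)$, take $i$ as in (\ref{jump}), so that $i<n(s)$. By (\ref{V}) and
(\ref{jump}), the left side of (\ref{goal}) is at least
\[(1-\ga)\ell_{n(s)}-L_{n(s)}+L_i\geq\Delta_i(L)\,r_i\geq(\Delta-o(1))\,u(t).\]
This completes the proof of (ii).

Finally, if $\ga\tau<1$, then $\ga<\ga_*$, and the perturbed solution $L$ is
constant when $L_0$ is small enough. Hence $\Delta=1-\ga$ and all $b_k=1$, which
gives (iii).
\end{proof}

We now describe what can be read from the type alone.

\begin{Th}\label{type}
{\em (i)} There is a H\"older function $\va$ for which $T_\va$ is Besicovitch if
and only if $\al$ is not a Liouville number.

{\em (ii)} Let $1\leq\tau<1/\ga^2$. The maximum of $\dim_HD(\al,\va)$ over all
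$\al$ of type $\tau$ and all $\va\in\Hg$ equals $\min\{1-\ga,1-\ga^2\tau\}$.

{\em (iii)} If $\log q_{n+1}/\log q_n\to\tau<\infty$, then $\ga_*(\al)=1/\tau$.
For every $1<\tau<\infty$ there is also an $\al$ of type $\tau$ with
$\ga_*(\al)=1/\sqrt\tau$.
\end{Th}
\begin{proof}
Theorem~\ref{main} and Lemma~\ref{simple} give (i), and also (ii) when
$\ga\tau<1$. The upper bound in (ii) holds for every $\al$, including the case
$\ga=\ga_*(\al)$. It follows from Proposition~\ref{upper} and
Lemma~\ref{simple} by the Frostman--Egorov argument used above.

Suppose that $\ell_{n+1}/\ell_n\to\tau$ and that a solution of (\ref{rec})
satisfies $L_n\leq(1-\ga)\ell_n$. Put $\lambda=\limsup L_n/\ell_n\in[0,1)$. From
$L_{n+1}\geq(1+\beta)L_n+\ell_{n+1}-\beta\ell_n$ we obtain
$\lambda+(\tau-\beta)(1-\lambda)\leq0$. Hence $\tau\leq\beta$, and so
$\ga_*=1/\tau$.

Now let $\tau>1$. Define $\al$ by taking all partial quotients equal to $1$,
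except for $a_{n+1}=\lceil q_n^{\tau-1}\rceil$ at indices $n=n_i$ so sparse that
$\ell_{n_{i+1}}/\ell_{n_i}\to\infty$. Its type is $\tau$. Let
$1/\tau\leq\ga<1/\sqrt\tau$. We claim that $G_n\leq q_n^{1-\ga}/2$ for all $n$ if
$G_0$ is small. Assume this up to $n$. If $n$ is not one of the $n_i$, then
$q_{n+1}\leq2q_n$, and so $G_{n+1}=G_n$. If $n=n_i$, then
$L_n\leq\ell_{n_{i-1}+1}=o(\ell_n)$, and
\[L_{n+1}\leq(\tau-\beta+o(1))\ell_n<(1-\ga)\ell_{n+1}-\log2\]
for all $i$ beyond a bound independent of $G_0$. A small $G_0$ keeps the solution
constant up to that bound. The claim follows, and therefore
$\ga_*=1/\sqrt\tau$.

For $n=n_i$ we have $r_n=(\beta+o(1))\ell_n$. Among $n<j\leq n_{i+1}$ the
numerator in $\Delta_n(L)$ is least at $j=n+1$, where it equals
$(\beta-\ga\tau+o(1))\ell_n$. For $j>n_{i+1}$ it is at least
$(\beta-\ga\tau-o(1))\ell_{n_{i+1}}$. Hence $\Delta_{n_i}(L)\to1-\ga^2\tau$. For
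the other large $n$ we have $L_{n+1}=L_n$ and $r_n=\ell_{n+1}\leq r_{n+1}$, so
$\Delta_n(L)\geq\min\{1-\ga,\Delta_{n+1}(L)\}$. Thus
$\Delta(\al,\ga)=1-\ga^2\tau$, and Theorem~\ref{main} completes the proof of
(ii).
\end{proof}

\section{Smooth examples over rotations on tori}\label{sectori}
For noninteger $r$, the class $C^r$ consists of the functions whose derivatives
of order $\lfloor r\rfloor$ are $(r-\lfloor r\rfloor)$--H\"older.

\begin{Prop}\label{towers}
Let $Tx=x+\al$ be a minimal rotation of $\T^d$, $d\geq1$, and let $0<r<d$. Assume
one of the following, as $m\to+\infty$:
\begin{itemize}
\item[(a)] $r<1$ and $m\|m\al\|^r\to\infty$;
\item[(b)] $m\|m\al\|^{r'}\to\infty$ for some $r'>r$.
\end{itemize}
Then $\dim_HD^{++}(\al,\va)\geq d-r$ for some $\va\in C^r(\T^d)$ with zero mean.
\end{Prop}
\begin{proof}
The nondecreasing function
$\Omega(P)=\inf_{Q\geq P}\,Q\min_{0<m\leq2Q}\|m\al\|^r$ tends to infinity. In case
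(b) it grows at least like a positive power of $P$. We choose integers
$a_k\to\infty$ and $P_{k+1}=a_kP_k$, with $a_0$ as large as we wish, so that
\[a_k\leq a_{k+1}\leq2a_k,\qquad\log a_k=o(\log P_k),\qquad
\Omega(P_k)>8^ra_k^3.\]
In case (a) take $P_0$ large, and put $a_{k+1}=a_k+1$ when the last condition
allows it and $a_{k+1}=a_k$ otherwise. In case (b) take $a_k=(k+k_0)^2$ and then
$P_0$ large. Set
\[\de_k=(a_k^2/P_k)^{1/r},\qquad
m_k=\Bigl\lfloor\frac1{4a_k}\Bigl(\frac{\de_{k-1}}{16\de_k}\Bigr)^d\Bigr\rfloor.\]
We have $(\de_{k-1}/\de_k)^r\geq a_k/8$ and $d>r$. So $\de_{k-1}\geq8\de_k$ and
$m_k\geq2$ if $a_0$ is large.

We construct finite sets $X_k\subset\T^d$ such that
\begin{equation}\label{sep}
\|x-x'+m\al\|>8\de_k\quad\text{for }x,x'\in X_k,\ |m|\leq2P_{k+1},
\end{equation}
unless $x=x'$ and $m=0$. For $x=x'$ this follows from the condition on $\Omega$.
Let $X_0=\{0\}$. The set $X_k$ will consist of $m_k$ children of each
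$y\in X_{k-1}$, chosen one at a time in $B(y,\de_{k-1}/2)$.

A new child of $y$ has to avoid the balls $B(x+m\al,8\de_k)$, where $x$ is
already chosen and $|m|\leq2P_{k+1}$. If such a ball meets $B(y,\de_{k-1}/2)$ and
$y'$ is the parent of $x$, then $\|y'+m\al-y\|\leq2\de_{k-1}$. By (\ref{sep}) for
$k-1$, the times of two distinct pairs $(y',m)$ with this property differ by more
than $2P_k$. So there are at most $3a_k$ such pairs. The excluded volume is at
most $3a_km_k(16\de_k)^d<\de_{k-1}^d$, which leaves room for the new child.

Let $E=\bigcap_k\bigcup_{x\in X_k}B(x,\de_k)$. Consider the probability measure on
$E$ which gives each ball of level $k$ the mass $(m_1\cdots m_k)^{-1}$. For some
constant $C$ and all $k\geq1$,
\[(m_1\cdots m_k)^{-1}\leq C^kP_{k+1}\de_k^d=C^ka_k^3\de_k^{d-r}
=\de_k^{d-r-o(1)}.\]
A ball of radius between $\de_{k+1}$ and $\de_k$ meets at most one ball of level
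$k$, and $\log\de_{k+1}/\log\de_k\to1$. The mass distribution principle gives
$\dim_HE\geq d-r$.

Take a smooth $\eta:\R^d\to[0,1]$ equal to $1$ on $[-1,1]^d$ and supported in
$[-2,2]^d$. Using local coordinates near each $x+m\al$, put
\[f_k(z)=a_k\Bigl(1-\sum_{x\in X_k}\sum_{|m|\leq P_k}
\Bigl(1-\frac{|m|}{P_k}\Bigr)\eta\Bigl(\frac{z-x-m\al}{\de_k}\Bigr)\Bigr).\]
By (\ref{sep}) these bumps have disjoint supports. The function
$\va_k=f_k\circ T-f_k$ is a combination of the same bumps, with coefficients of
modulus at most $a_k/P_k=\de_k^r/a_k$. Hence
$\|\va_k\|_{C^s}=O(\de_k^{r-s}/a_k)$ for each fixed $s\geq0$. It follows that
$\va=\sum\va_k$ is of class $C^r$: use (\ref{lac}) in case (a), and
$\sum1/a_k<\infty$ in case (b).

All $f_k$ are nonnegative and vanish on $E$. If $z\in E$ and
$P_k\leq|m|\leq P_{k+1}$, then $f_k(z+m\al)=a_k$ by (\ref{sep}). Thus
$\va^{(m)}(z)\geq a_k$, and $E\subset D^{++}(\al,\va)$.
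\end{proof}

\begin{Th}\label{tori}
{\em (i)} Let $\al\in\T$ be irrational and $0<\ga<1$. There is $\va\in\Hg$ with
$D^{++}(\al,\va)\neq\emptyset$ if and only if $q_{n+1}^\ga/q_n\to0$. In this case
the maximum of $\dim_HD^{++}(\al,\va)$ over $\Hg$ is $1-\ga$.

{\em (ii)} For almost every $\al\in\T^d$ and every $0<r<d$ there is
$\va\in C^r(\T^d)$ with zero mean and $\dim_HD^{++}(\al,\va)\geq d-r$. For
$r\leq1$ the value $d-r$ cannot be exceeded.
\end{Th}
\begin{proof}
On the circle $\|m\al\|\geq\|q_n\al\|$ for $0<m<q_{n+1}$. So by (\ref{cf}) the
conditions $q_{n+1}^\ga/q_n\to0$ and $m\|m\al\|^\ga\to\infty$ are equivalent. By
the Borel--Cantelli lemma, almost every $\al\in\T^d$ satisfies
$m\|m\al\|^{r'}\to\infty$ for all $r'<d$. Now apply Proposition~\ref{towers} and
Theorem~\ref{general}.
\end{proof}

\begin{Remark}\label{critical}
At the critical exponent both extremes occur. If $q_{n+1}\asymp q_n^{1/\ga}/n$ or
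$q_{n+1}\asymp q_n^{1/\ga}$, then $\ga_*(\al)=\ga$ by Theorem~\ref{type}. In the
first case Theorem~\ref{tori} provides $\va\in\Hg$ with
$\dim_HD(\al,\va)=1-\ga$. In the second case $D(\al,\va)$ is empty for all
$\va\in\Hg$. Indeed, otherwise (\ref{super}) and $\Gamma_n\to\infty$ would give
$\log\Gamma_{n+1}\geq(\beta+1/2)\log\Gamma_n$ for large $n$. This is incompatible
with $\Gamma_n\leq q_n$ and $\ell_{n+1}/\ell_n\to\beta$.
\end{Remark}

\appendix
\section{Open problems}
Theorem~\ref{main} covers all $0<\ga<1$ when $\tau=1$ or $\tau=\infty$. For other
rotations it omits one exponent, and there Theorem~\ref{tori} deals only with the
types $++$ and $--$.

\begin{Problem}
For which $\al$ with $1<\tau(\al)<\infty$ does some $\va\in\Hg$,
$\ga=\ga_*(\al)$, have $D^{-+}(\al,\va)\neq\emptyset$? How large can the dimension
of this set be?
\end{Problem}

The proof of Theorem~\ref{general} makes no use of regularity beyond the
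Lipschitz condition.

\begin{Problem}
For $1<r<d$ and almost every $\al\in\T^d$, what is the supremum of
$\dim_HD(\al,\va)$ over all $\va\in C^r(\T^d)$ with zero mean? Our results place it
between $d-r$ and $d-1$.
\end{Problem}

\end{document}
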